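# Dominant-Strategy Approximations to Consumer Utility with Correlated Item Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** When goods are rationed by ordeals, payments are burned and the natural objective is consumer utility. Constant-factor approximations to optimal utility are known when each buyer's item values are independent. For arbitrary priors, the best known guarantee for a dominant-strategy (DSIC) mechanism is logarithmic in the number $n$ of buyers. We allow arbitrary correlation among each buyer's values, and determine how well DSIC mechanisms can approximate the optimal Bayesian (BIC) mechanism throughout the standard hierarchy of valuations. For unit-demand buyers we give an $8.52$-approximation that runs in time polynomial in the size of the priors. The worst-case factor is $\Theta(\log\log n/\log\log\log n)$ for additive buyers, $\Theta(\sqrt{\log n})$ for gross substitutes, submodular, XOS and subadditive buyers, and $(1+o(1))\ln n$ for monotone buyers. Our main tool is a VCG mechanism on a random set of buyers, with reserve prices on lotteries that cap the utility of every type. We also show that correlation defeats simplicity: the known simple mechanisms lose a logarithmic factor with two items, and no DSIC mechanism learned from subexponentially many samples beats that factor in general.

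## 1 Introduction

This paper studies consumer utility maximization when a buyer's values for different items are correlated. The objective comes from services that are rationed by queues, forms and other *ordeals*. An ordeal screens applicants as a price would, but nobody receives it, so the designer maximizes the value delivered minus the payments made.

Two features of these applications stand out. Values are correlated: the severity of an illness affects a patient's value for every appointment. Applicants also know little about one another, so honest reporting should be a dominant strategy.

For one-dimensional types, Hartline and Roughgarden [16] found the optimal mechanism, and it is DSIC. With several items, Goldner, Lundy and Tsilivis [14] gave a constant-factor approximation to optimal utility for unit-demand buyers, and Cai, Li and Wu [5] gave one for submodular buyers. Both results require independence across items, and both hold in Bayesian equilibrium.

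Without independence, the best general DSIC guarantee we know is due to Ezra [8], who obtains a $1/H_n$ fraction of optimal welfare, where $H_n=\sum_{k\le n}1/k$. This is tight against welfare, but welfare is a benchmark that BIC mechanisms cannot reach either. The question that remains is: for arbitrary priors, how much of the *optimal utility* can be obtained in dominant strategies?

The comparison of BIC and DSIC mechanisms is a classical topic. The two are equivalent for independent one-dimensional types with linear utility [12, 18]. For multi-item revenue they differ [22], and they are within a constant factor for additive buyers with independent items [21]. For consumer utility, we settle the comparison up to constant factors, with no assumption on any buyer's distribution.

**Our Results.** Buyers are independent of one another, and each buyer's valuation has an arbitrary finitely supported distribution. The table gives the worst-case ratio of optimal BIC utility to optimal DSIC utility.

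| Valuations | Worst-case ratio | Upper bound | Lower bound |
|---|---|---|---|
| Unit-demand | at most $8.52$ | Theorem 1 | |
| Additive, constrained-additive | $\Theta\left(\frac{\log\log n}{\log\log\log n}\right)$ | Theorem 2 | Theorem 4 |
| Gross substitutes, submodular, XOS, subadditive | $\Theta(\sqrt{\log n})$ | Theorem 3 | Theorem 5 |
| Monotone | $(1+o(1))\ln n$ | [8] | Theorem 5 |

- *A constant factor without independence.* The unit-demand mechanism runs in time polynomial in the size of the explicitly listed priors. If every item has at least $k$ identical copies, the factor improves to $1+O(\sqrt{\log k/k})$ (Theorem 8).
- *Tight bounds beyond unit demand.* All the lower bounds use i.i.d. buyers. The last row shows that Ezra's prior-free guarantee is asymptotically optimal for DSIC mechanisms, even if the prior is known and the benchmark is lowered from welfare to optimal utility.
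- *Simplicity needs independence.* With two correlated items, the mechanisms of [5, 14] and all universally truthful mechanisms lose a factor $\Omega(\log n)$ (Theorem 6). With $m$ items, a DSIC mechanism needs $e^{\Omega(m)}$ samples to do better (Theorem 7).

Our mechanisms are truthful in expectation over their own coins, and they use the prior in detail. Theorems 6 and 7 show that neither feature can be removed. We claim efficient computation only for unit-demand buyers, and the instances in Theorem 5 have very many items.

**Our Approach: Capping Utility with Reserve Prices.** VCG is DSIC, but it can burn almost all of the welfare. This happens when much demand goes unserved, because winners pay what losers would have gained. We use reserve prices to remove that demand.

Let $u_i$ be buyer $i$'s interim utility in an optimal BIC mechanism. On each lottery we place the smallest price at which no type $v$ gains more than $c\cdot u_i(v)$. Net of these prices, the buyers could gain at most $c$ times the optimum even with unlimited supply. If some feasible allocation realizes a constant fraction of this cap, then VCG on a random subset of the buyers keeps a constant fraction as utility (Lemma 1). That allocation appears only in the analysis, so it need not be truthful.

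What remains is a packing question: at a typical profile, can most buyers be given a $c$ fraction of their interim lotteries? The lotteries must arrive nearly intact, because utility may be only a $1/\log n$ fraction of value. The first three rows of the table reflect the cost of doing this in each class.

**Lower Bounds Using Decoys.** Our hard priors mix rare high-value *targets* with common *decoys*, from whom no mechanism obtains much utility. A BIC mechanism can separate the two, because every decoy values a target's interim lottery less than the target does. Once the other reports are fixed, however, some decoy agrees with the target on nearly everything that can usefully be allocated. A DSIC mechanism must give that decoy nearly the target's utility.

**Related Work.** Logarithmic approximations to welfare under money burning appear in [8, 9, 11, 13, 16]. Randomizing the level of competition so that payments telescope is an idea from this literature, used in [16] and in the VCG-with-copies mechanism of Ezra, Schoepflin and Shaulker [9]. Our reserve prices let the telescoping run over a constant range instead of a logarithmic one.

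Running VCG over scaled fractional allocations goes back to Lavi and Swamy [17]. As in [14], we use the ex-ante relaxation of Alaei [1]. Linear programming over interim rules [4] can optimize over BIC mechanisms, but DSIC imposes constraints at every profile.

Our packing rule for unit-demand buyers is the smallest-first alteration of Chekuri, Quanrud and Torres [6]. Our item prices for subadditive buyers come from the bidding argument of Feldman, Fu, Gravin and Lucier [10]. The lower bounds use the exponential tails of [16], intersecting partitions in the style of Nisan [19], and matroids in the style of Balcan and Harvey [2]. Section 7 gives utility counterparts of the revenue results of [3, 7, 15] on correlated items, and uses nearly disjoint sets as in [3, 7].

## 2 Preliminaries

### 2.1 The environment and money burning

We allocate $m$ indivisible items among $n$ buyers. A valuation is a monotone function $v:2^{[m]}\to\mathbb R_+$ with $v(\varnothing)=0$. Buyer $i$'s valuation, or type, $v_i$ is drawn from a known distribution with finite support $T_i$, independently across buyers. No approximation factor below depends on $|T_i|$. For a lottery $z$ over bundles, write $v(z)=\mathbb E_{S\sim z}[v(S)]$.

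Buyer $i$ is *constrained-additive of rank $d$* if there is a public downward-closed family $\mathcal F_i$ of sets of size at most $d$ such that every type has the form
$$v(S)=\max_{F\subseteq S,\ F\in\mathcal F_i}\ \sum_{j\in F}v_j .$$
Unit-demand buyers have rank $1$ and additive buyers have rank $m$. A valuation is *subadditive* if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. Each of the following classes contains the previous one: multiples of matroid rank functions, gross substitutes, submodular, XOS, subadditive (see [20]).

A mechanism maps reports to a lottery over allocations of disjoint bundles, and to nonnegative expected payments. It is *DSIC* if, for all reports of the other buyers, truthful reporting maximizes a buyer's expected value minus payment and makes it nonnegative. It is *BIC* if this holds on average over the other buyers' types. Both terms thus include individual rationality.

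Let $U(\mathcal M)$ be the expected total utility of mechanism $\mathcal M$. Let $\mathrm{OPT}^{\rm B}$ and $\mathrm{OPT}^{\rm D}$ be its maxima over BIC and DSIC mechanisms, with the constraints imposed only on the supports. The mechanisms in our upper bounds are DSIC for types and reports outside the supports as well.

### 2.2 The ex-ante relaxation

An *ex-ante solution* gives each type $v\in T_i$ a lottery $z_i(v)$ and a price $p_i(v)\ge0$. Write $u_i(v)=v(z_i(v))-p_i(v)$, and let $x_{ij}(v)$ be the probability that $z_i(v)$ contains item $j$. We require
$$u_i(w)\ge\max\{0,\ w(z_i(v))-p_i(v)\}\quad\text{for all } i \text{ and } v,w\in T_i,\qquad \sum_i\mathbb E[x_{ij}(v_i)]\le1\quad\text{for all } j. \tag{2.1}$$
The value of the solution is $\sum_i\mathbb E[u_i(v_i)]$. The interim rules of an optimal BIC mechanism form a solution of value $\mathrm{OPT}^{\rm B}$.

For constrained-additive buyers we may assume that $z_i(v)$ is supported on $\mathcal F_i$. Indeed, replacing each bundle by its best feasible subset under $v$ preserves truthful values and cannot help a misreport. Every type $w$ values a lottery on $\mathcal F_i$ with marginals $x$ at $w\cdot x$.

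### 2.3 The welfare benchmark and tail bounds

Let $\mathrm{SW}$ be the expected optimal welfare. Ezra [8] proves that, for nonnegative valuations over a finite outcome space, some universally truthful, ex-post individually rational mechanism with nonnegative payments has expected utility at least a $1/H_n$ fraction of optimal welfare at every profile. Hence
$$\mathrm{SW}/H_n\le \mathrm{OPT}^{\rm D}\le \mathrm{OPT}^{\rm B}\le \mathrm{SW}. \tag{2.2}$$

Let $Z$ be a sum of independent variables in $[0,b]$ with $\mathbb E Z\le1$. Then $\operatorname{Var}Z\le b$, and the Chernoff bound gives
$$\Pr(Z\ge t)\le (e/t)^{t/b}\ \ (t\ge1),\qquad \Pr(Z\ge1+\gamma)\le e^{-\gamma^2/(3b)}\ \ (0\le\gamma\le1). \tag{2.3}$$
We also use that $\varepsilon^{y}\le\varepsilon/y$ whenever $y\ge1$ and $\varepsilon\le1/e$.

## 3 A dominant-strategy mechanism with capped utilities

This section applies to all valuations. Fix *allowances* $\varphi_i:T_i\to\mathbb R_+$. Buyer $i$'s *reserve price* for a lottery $z$ is
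$$R_i(z)=\max\Big\{0,\ \max_{w\in T_i}\big(w(z)-\varphi_i(w)\big)\Big\}.$$
The empty bundle has reserve price zero. No type can gain more than its allowance:
$$v(z)-R_i(z)\le\varphi_i(v)\qquad\text{for all } v\in T_i\text{ and all }z. \tag{3.1}$$

Given the reports and a set $I$ of buyers, define the *net welfare*
$$W(I)=\max\ \sum_{i\in I}\big(v_i(z_i)-R_i(z_i)\big).$$
The maximum is over lotteries over allocations to $I$, and $z_i$ is the distribution of buyer $i$'s bundle. For unit-demand buyers we allow only matchings.

For a parameter $a\in(0,1)$, the mechanism $\mathcal M(\varphi,a)$ works as follows.

1. Draw $\rho\in[a,1]$ with density $1/(\rho\ln(1/a))$. Place each buyer in $I$ independently with probability $\rho$. The other buyers receive and pay nothing.
2. Allocate according to a lottery that attains $W(I)$.
3. Charge each $i\in I$ the expected payment
$$R_i(z_i)+W(I\setminus i)-\sum_{l\in I\setminus i}\big(v_l(z_l)-R_l(z_l)\big).$$

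Its utility is controlled by two numbers, the total allowance and the net welfare of the whole market:
$$\Phi=\sum_i\mathbb E[\varphi_i(v_i)],\qquad \overline W=\mathbb E[W([n])].$$

**Lemma 1.** *The mechanism $\mathcal M(\varphi,a)$ is DSIC, has nonnegative payments, and can be made individually rational in every realized outcome. It satisfies*
$$U(\mathcal M(\varphi,a))\ \ge\ \frac{\overline W-a\Phi}{\ln(1/a)} .$$
*In particular, if $\overline W\ge\Phi/2$, then $a=1/4$ gives utility at least $\Phi/6$.*

*Proof.* Fix $I$ and $i\in I$. Under any report, buyer $i$'s utility is the net welfare of the chosen lottery, computed with her true valuation, minus $W(I\setminus i)$. The second term does not depend on her report, and a truthful report maximizes the first.

Her truthful utility is therefore $W(I)-W(I\setminus i)$. This is nonnegative because she can be given the empty bundle. Her payment is nonnegative because deleting her bundle leaves a lottery that is feasible for $I\setminus i$. To obtain individual rationality in every outcome, multiply her payment by $v_i(S_i)/v_i(z_i)$, where $S_i$ is her realized bundle and $v_i$ is her report. This changes no expected payment. (If $v_i(z_i)=0$, her payment is zero.)

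Let $F(\rho)=\mathbb E[W(I)]$ when buyers are sampled at rate $\rho$. Differentiating this polynomial gives
$$F'(\rho)=\sum_i\mathbb E\big[W(I\cup i)-W(I\setminus i)\big].$$
The event $i\in I$ is independent of the $i$th difference, so the expected utility at rate $\rho$ is $\rho F'(\rho)$. Thus
$$U(\mathcal M(\varphi,a))=\int_a^1\frac{\rho F'(\rho)}{\rho\ln(1/a)}\,d\rho=\frac{F(1)-F(a)}{\ln(1/a)} .$$
Here $F(1)=\overline W$, and $F(a)\le a\Phi$ by (3.1). The last claim follows from $4\ln4<6$. ∎

We usually take the allowances to be a multiple of the utilities in an ex-ante solution. A scaled-down copy of a lottery from that solution then costs no more than its scaled-down price.

**Observation 1.** *Let $\varphi_i=c\,u_i$ for an ex-ante solution, and let $v\in T_i$. If $w(z)\le c\,w(z_i(v))$ for all $w\in T_i$, then $R_i(z)\le c\,p_i(v)$.*

This holds because $w(z)-c\,u_i(w)\le c\,\big(w(z_i(v))-u_i(w)\big)\le c\,p_i(v)$ by (2.1).

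## 4 A constant-factor approximation for unit-demand buyers

We now bound $\overline W$ from below. Fix an ex-ante solution and abbreviate $x_{ij}=x_{ij}(v_i)$. Think of $x_{ij}$ as a request by buyer $i$ for a fraction of item $j$.

A lottery that is spread over many items is likely to touch an overloaded one. However, it asks for very little of most of those items. We therefore give small requests priority, as in [6]. For a threshold $s$, call buyer $i$ *accepted* if
$$\sum_{l:\ x_{lj}\le x_{ij}}x_{lj}\le s\qquad\text{for every item } j .$$

**Lemma 2.** *The accepted buyers request at most $s$ of each item in total. Conditional on $v_i$, buyer $i$ is rejected with probability at most*
$$\sum_{j:\ x_{ij}>0}\Pr(Z_j>s-x_{ij}),$$
*where $Z_j$ is a sum of independent variables in $[0,x_{ij}]$ with $\mathbb E Z_j\le1$.*

*Proof.* For the first claim, apply the acceptance condition of the accepted buyer with the largest request for the item. For the second, put $Z_j=\sum_{l\ne i}x_{lj}\mathbf 1\{x_{lj}\le x_{ij}\}$ and take a union bound over items. The summands are independent because the buyers are, and $\mathbb E Z_j\le1$ by (2.1). ∎

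**Theorem 1.** *For unit-demand buyers with arbitrarily correlated item values, there is a DSIC, ex-post individually rational mechanism with nonnegative payments and expected utility at least $\mathrm{OPT}^{\rm B}/8.52$. It runs in time polynomial in the size of the explicitly listed priors.*

*Proof.* Take an optimal ex-ante solution, whose value is at least $\mathrm{OPT}^{\rm B}$. Set $s=5$ and $\varphi_i=u_i/5$.

Let $x=x_{ij}\in(0,1]$. Since $\mathbb E Z_j\le1$ and $\operatorname{Var}Z_j\le x$, Cantelli's inequality gives
$$\Pr(Z_j>5-x)\le\frac{x}{x+(4-x)^2}\le\frac{x}{10}.$$
As $\sum_jx_{ij}\le1$, Lemma 2 shows that every type is accepted with probability at least $9/10$.

Give each accepted buyer the marginals $x_i/5$, and give the others nothing. All row and column sums are at most $1$. By the Birkhoff–von Neumann theorem, a lottery over matchings has these marginals. By Observation 1, an accepted buyer contributes at least $(v_i\cdot x_i-p_i(v_i))/5=\varphi_i(v_i)$ to its net welfare. Hence $\overline W\ge0.9\,\Phi$. Lemma 1 with $a=0.6$ gives
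$$U(\mathcal M(\varphi,0.6))\ge\frac{0.3}{\ln(5/3)}\cdot\frac{\mathrm{OPT}^{\rm B}}5\ge\frac{\mathrm{OPT}^{\rm B}}{8.514}.$$

The ex-ante solution is found by a linear program in the variables $x_i(v)$ and $p_i(v)$. Each $R_i$ is a maximum of $|T_i|+1$ affine functions of the marginals, so $W(I)$ is also the value of a linear program. Running the mechanism takes at most $n+1$ such programs and one decomposition into matchings. Incentives hold for every set $I$, so the sampling can be done to finite precision at an arbitrarily small loss in utility. ∎

## 5 Additive and subadditive buyers

### 5.1 Constrained-additive buyers

A buyer of rank $d$ can make $d$ large requests, so the threshold in Lemma 2 must grow with $d$. When $d$ is large there is a better option. By (2.2), utility is at least a $1/H_n$ fraction of welfare, so we can afford to drop each item with probability about $1/H_n$.

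**Theorem 2.** *For constrained-additive buyers of rank $d$, let $K=\min\{d,H_n\}$. Let $s\ge4$ be the least integer with $(e/(s-1))^{s-1}\le1/(3K)$. Then*
$$\mathrm{OPT}^{\rm B}\le 12\,s\cdot\mathrm{OPT}^{\rm D},$$
*and $s=O(\log K/\log\log K)$ as $K\to\infty$.*

*Proof.* Use the interim rules of an optimal BIC mechanism, and put $\varepsilon=(e/(s-1))^{s-1}$. We first choose, at each profile, requests $x'_i\le x_i$ and prices $p'_i$ such that
$$\sum_ix'_{ij}\le s\ \text{ for all } j,\qquad \sum_i\mathbb E[v_i\cdot x'_i-p'_i]\ge\tfrac23\,\mathrm{OPT}^{\rm B}. \tag{5.1}$$
Each buyer will have either $p_i'=p_i(v_i)$ or $(x'_i,p'_i)=(0,0)$.

*Case 1: $K=d$.* Accepted buyers keep $(x_i,p_i(v_i))$, and the others get $(0,0)$. By Lemma 2 and (2.3), each type is rejected with probability at most
$$\sum_{j:\,x_{ij}>0}\varepsilon^{1/x_{ij}}\le\varepsilon\sum_jx_{ij}\le\varepsilon d\le 1/3 .$$
This gives (5.1).

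*Case 2: $K=H_n$.* Keep all prices, and delete every request for an item whose total request exceeds $s$. Given $v_i$, item $j$ is deleted only if the other buyers request more than $s-1$ of it. By (2.3), this has probability at most $\varepsilon$. The expected value lost is at most $\varepsilon\,\mathrm{SW}\le\varepsilon H_n\mathrm{OPT}^{\rm B}\le \mathrm{OPT}^{\rm B}/3$. This again gives (5.1).

Next, fix the profile. We realize the marginals $x_i'/(2s)$ exactly, by the rounding of [1]. Each buyer independently draws a set from $z_i(v_i)$ and thins it at random, so that it contains $j$ with probability $x'_{ij}/s$. Visit the buyers in order. Inductively, item $j$ is still free at buyer $i$'s turn with probability
$$f_{ij}=1-\sum_{l<i}\frac{x'_{lj}}{2s}\ge\frac12,$$
independently of her set. If $j$ is free and in her set, give it to her with probability $1/(2f_{ij})$. She receives a set in $\mathcal F_i$ with marginals $x'_i/(2s)$.

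Take $\varphi_i=u_i/(2s)$, so that $\Phi=\mathrm{OPT}^{\rm B}/(2s)$. By Observation 1, buyer $i$'s lottery has reserve price at most $p'_i/(2s)$. Then (5.1) gives $\overline W\ge\frac23\Phi$, and Lemma 1 gives utility at least $\Phi/6$. ∎

### 5.2 Subadditive buyers

For subadditive buyers, a lottery is no longer described by its marginals. We instead let each buyer request a whole bundle with a small probability $\delta$, and delete the contested items. If the deleted pieces are worth little, Observation 1 applies. If they are worth a lot, then they are valuable bundles that use little of the supply, and we sell them at item prices.

The next lemma provides those prices. It is proved in Appendix B.1 by the argument of [10].

**Lemma 3.** *For subadditive buyers, there are item prices $\pi_j\ge0$ such that, with $\pi(S)=\sum_{j\in S}\pi_j$ and $\psi(v)=\max_S\big(v(S)-\pi(S)\big)$,*
$$\sum_j\pi_j+\sum_i\mathbb E[\psi(v_i)]\le3\,\mathrm{SW}.$$

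**Theorem 3.** *For subadditive buyers, $\mathrm{OPT}^{\rm B}\le12\sqrt{H_n}\cdot\mathrm{OPT}^{\rm D}$.*

*Proof.* Write $U^*=\mathrm{OPT}^{\rm B}$ and $\delta=1/\sqrt{H_n}$. If $\mathrm{SW}\ge U^*/(12\delta)$, the claim follows from (2.2). So assume $\mathrm{SW}<U^*/(12\delta)$, and fix an optimal BIC mechanism.

Let each buyer independently request a set $Q_i$, which is drawn from $z_i(v_i)$ with probability $\delta$ and is empty otherwise. Let $D_i=\bigcup_{l\ne i}Q_l$. This set is independent of $(v_i,Q_i)$, and $\Pr(j\in D_i)\le\delta$ by (2.1). Define
$$\Lambda=\sum_i\mathbb E\big[v_i(S_i\cap D_i)\big],$$
where $S_i\sim z_i(v_i)$ and the pair $(v_i,S_i)$ is independent of $D_i$.

*Case 1: $\Lambda\le U^*/2$.* Take $\varphi_i=\delta u_i$, so that $\Phi=\delta U^*$. Allocate the disjoint sets $Q_i\setminus D_i$. By monotonicity and Observation 1, at every profile buyer $i$'s lottery has reserve price at most $\delta p_i(v_i)$. By subadditivity, $v_i(Q_i\setminus D_i)\ge v_i(Q_i)-v_i(Q_i\cap D_i)$. Hence $\overline W\ge\delta(U^*-\Lambda)\ge\Phi/2$, and Lemma 1 gives utility at least $\delta U^*/6$.

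*Case 2: $\Lambda>U^*/2$.* Take $\varphi_i=\psi$ from Lemma 3. Then $R_i(z)\le\mathbb E_{S\sim z}[\pi(S)]$ for every lottery $z$, and $\Phi\le3\,\mathrm{SW}\le U^*/(4\delta)$.

Run the BIC mechanism on the actual profile to get disjoint sets $S_1,\dots,S_n$. Give buyer $i$ the set $S_i\cap D'_i$, where $D'_i$ is a fresh independent copy of $D_i$. The expected total value is $\Lambda$. Each item is allocated with probability at most $\delta$, so the expected total reserve price is at most $\delta\sum_j\pi_j\le3\delta\,\mathrm{SW}\le U^*/4$. Thus $\overline W\ge U^*/4$. Lemma 1 with $a=\delta/2$ gives utility at least
$$\frac{U^*/4-U^*/8}{\ln(2/\delta)}\ge\frac{\delta U^*}{8}.$$
In both cases $\mathrm{OPT}^{\rm D}\ge\delta U^*/12$. ∎

## 6 Matching lower bounds

### 6.1 Targets and decoys

Our hard priors have a common form. Fix distributions $\mathcal G$ and $\mathcal H$ over valuations, a positive integer $L$, and $q,\theta\in(0,1)$. The buyers are i.i.d.

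- With probability $q$, a buyer is a *target* with valuation $Lg$, where $g\sim\mathcal G$.
- Otherwise she is a *decoy* with valuation $th$, where $h\sim\mathcal H$. The level $t\in\{0,\dots,L\}$ is independent of $h$, with $\Pr(t\ge\tau)=\theta^\tau$ for $0\le\tau\le L$.

Let $C$ be an upper bound on $\sum_ih_i(S_i)$ over all disjoint bundles $S_i$ and all $h_i$ in the support of $\mathcal H$.

Screening on the level $t$ burns as much as it gains. This is the phenomenon of [16], here in a discrete form that also appears in [5].

**Lemma 4.** *Suppose the types $0,h,\dots,Lh$ choose from a menu of lotteries with nonnegative prices, and type $\tau h$ takes $z(\tau)$ and has utility $u(\tau)$. Then*
$$\mathbb E[u(t)]\le\frac{\mathbb E[h(z(t))]}{1-\theta}.$$

*Proof.* We have $u(0)\le0$. Type $(\tau-1)h$ could take the option of $\tau h$, so $u(\tau)-u(\tau-1)\le h(z(\tau))$. Hence $\mathbb E[u(t)]\le\sum_{\tau=1}^L\Pr(t\ge\tau)\,h(z(\tau))$. Finally, $\Pr(t\ge\tau)\le\Pr(t=\tau)/(1-\theta)$. ∎

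To bound the targets' utility, we pair each target with a decoy that could imitate her. Under DSIC, the choice of that decoy may depend on the other buyers' types.

Formally, a *disguise* assigns to each target $i$ a valuation $\hat h_i$ in the support of $\mathcal H$, as a function of $g_i$ and $v_{-i}$. It has *congestion* $M$ if
$$\Pr_{g_i\sim\mathcal G}(\hat h_i=h)\le M\,\mathcal H(h)\qquad\text{for all } i,\ v_{-i}\text{ and }h.$$
Its *leak* is
$$\ell=\mathbb E\Big[\max_{S_1,\dots,S_n\text{ disjoint}}\ \sum_{\text{targets } i}\big(g_i(S_i)-\hat h_i(S_i)\big)\Big].$$

**Lemma 5.** *Given a disguise with congestion $M$ and leak $\ell$,*
$$\mathrm{OPT}^{\rm D}\le\frac{(1+\kappa)\,C}{1-\theta}+L\ell,\qquad\text{where }\ \kappa=\frac{qM}{(1-q)\theta^L}.$$

*Proof.* Fix a DSIC mechanism, and let $u_i(v_i,v_{-i})\ge0$ be buyer $i$'s utility at a profile. Apply Lemma 4 for each $i$, $v_{-i}$ and $h$. This shows that the decoys' expected total utility $U_0$ is at most $C/(1-\theta)$. Keeping only the decoys at level $L$ gives
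$$(1-q)\,\theta^L\sum_i\mathbb E_{h\sim\mathcal H,\,v_{-i}}\big[u_i(Lh,v_{-i})\big]\le U_0. \tag{6.1}$$

Suppose target $i$ receives the lottery $z_i$. Type $L\hat h_i$ could report $Lg_i$ against the same $v_{-i}$, so
$$u_i(Lg_i,v_{-i})\le u_i(L\hat h_i,v_{-i})+L\big(g_i(z_i)-\hat h_i(z_i)\big).$$
Sum over targets and take expectations. By the congestion bound and (6.1), the first terms total at most $\kappa U_0$. The second terms total at most $L\ell$. ∎

A BIC mechanism only has to deter decoys on average.

**Observation 2.** *Consider an allocation rule that serves only reported targets, and gives the report $Lg$ the interim lottery $z(g)$. Suppose that, for all $g,g'$ and $h$ in the supports,*
$$g'(z(g))\le g(z(g))=\beta\qquad\text{and}\qquad h(z(g))\le\beta'\le\beta .$$
*Then charging $L\beta'$ for every target report is BIC, so $\mathrm{OPT}^{\rm B}\ge nqL(\beta-\beta')$.*

### 6.2 Additive buyers

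In this instance a decoy is a target with one item missing. At a typical profile some item is wanted by every target, and only one of them can receive it.

**Theorem 4.** *Let $N\ge2$, $m=N^{2N+1}$ and $n\ge4^m$. There is an instance with $n$ i.i.d. additive buyers and $m$ items in which $\mathrm{OPT}^{\rm B}\ge\frac N{16}\,\mathrm{OPT}^{\rm D}>0$.*

*Proof.* Arrange the items in $k=N^{2N}$ rows of $N$ items. A valuation $g\sim\mathcal G$ has value $1$ for one uniformly random item in each row, chosen independently across rows, and value $0$ for the rest. To draw $h\sim\mathcal H$, draw $g$ and zero out a uniformly random row. Set $L=m$, $\theta=1/2$ and $q=N/n$. We may take $C=m$.

**The BIC mechanism.** Give each item to a uniformly random target who wants it. The expected number of rivals for an item is at most $1$. By symmetry and Jensen's inequality, a target gets each item she reports with the same probability $b\ge1/2$. Observation 2 applies with $\beta=kb$ and $\beta'=(k-1)b$, so $\mathrm{OPT}^{\rm B}\ge Nm/2$.

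**The disguise.** Call a row *unanimous* if all targets want the same item in it. Obtain $\hat h_i$ from $g_i$ by zeroing out the first unanimous row, or the first row if none is unanimous.

Each $h$ has $\mathcal H(h)=N^{1-k}/k$. It arises from at most $N$ valuations $g$, each of probability $N^{-k}$. So the congestion is $M=k$, and $\kappa=m2^m/(n(1-q))\le1$.

Let $X$ be the number of targets, so that $\mathbb EX=N$ and $\operatorname{Var}X\le N$. If some row is unanimous, every target loses the same item, and the sum in the definition of the leak is at most $1$. Otherwise the sum is at most $X$.

Given $1\le X\le2N$, the rows are unanimous independently, each with probability $N^{1-X}\ge N/k$. Hence no row is unanimous with probability at most $e^{-N}$. If $X>2N$, then $X\le2(X-N)^2/N$. Therefore
$$\ell\le1+Ne^{-N}+\frac{2\operatorname{Var}X}N\le4 .$$
Lemma 5 now gives $\mathrm{OPT}^{\rm D}\le4m+4m=8m$. ∎

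Choosing the largest $N$ with $N^{2N+1}\le\min\{d,\log_4n\}$ shows that Theorem 2 is tight in both $d$ and $n$, up to a constant factor.

### 6.3 Gross substitutes and monotone buyers

In the next instance, several targets can be fully served only through a common plan, and that plan records their labels. On average over the other buyers, the plan looks random. Once the other buyers are fixed, the useful plans lie in a small known set. Polynomials supply a decoy that agrees with the target on that set, while no decoy agrees with her on a large set.

**Items.** Fix an even $N\ge2$. Let $J=nN$ and $D=nJ^{N-2}=J^{N-1}/N$. Identify $[J]^N$ with a subset of a finite field $\mathbb F$. A *plan* is a pair $\omega=(o,y)$ with $o\in[J]^N$ and $y\in\mathbb F^N$.

The items are all functions $f$ from plans to $[N]$. For $r\in[N]$ and a plan $\omega$, define the *block*
$$B(r,\omega)=\{f: f(\omega)=r\}.$$
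Measure sets of items by $\mu(S)=N|S|/m$, so that every block has measure $1$. Different blocks of the same plan are disjoint. Blocks of different plans intersect in measure $1/N$.

**Types.** A *signature* $(r,c,P)$ consists of a role $r\in[N]$, a label $c\in[J]$ and a univariate polynomial $P$ over $\mathbb F$. It *likes* the blocks $B(r,(o,y))$ with $o_r=c$ and $y_r=P(o)$, and no others.

Under both $\mathcal G$ and $\mathcal H$, the three parts are independent and $r$ and $c$ are uniform. Under $\mathcal G$, $P$ is a uniform polynomial of degree less than $D$. Under $\mathcal H$, $P$ is a uniform monic polynomial of degree $D$.

We turn signatures into valuations in one of two ways.

- *Monotone version*, with $\alpha=1$. Let $v(S)=1$ if $S$ contains a liked block, and $v(S)=0$ otherwise.
- *Matroid version*, with $\alpha=1/(2N)$. Let
$$v(S)=\min\Big\{\mu(S),\ 1,\ \min_{B\text{ not liked}}\big(1-\alpha+\mu(S\setminus B)\big)\Big\}. \tag{6.2}$$

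Appendix B.2 shows that (6.2) is a multiple of a matroid rank function. In both versions, a liked block is worth $1$ and every other block is worth $1-\alpha$. Also $v(S)\le\mu(S)$, so we may take $C=N$.

**Lemma 6.** *In both versions, with $\kappa=q/((1-q)\theta^L)$,*
$$\mathrm{OPT}^{\rm B}\ge(1-e^{-nq/N})(N-1)\,\alpha L,\qquad \mathrm{OPT}^{\rm D}\le\frac{(1+\kappa)N}{1-\theta}+\alpha L .$$

*Proof.* **The BIC mechanism.** For each role $r$, choose a uniformly random target with that role as the winner, if there is one. Let $o_r$ be the winner's label, or an independent uniform label if there is no winner. Then let $y_r$ be the winner's polynomial evaluated at $o$, or $0$ if there is no winner. Give the winner of role $r$ the block $B(r,(o,y))$, which she likes.

Every target report $(r,c,P)$ wins with the same probability $b$. Winners are chosen without looking at labels. So, conditional on winning, $o$ is uniform over the $J^{N-1}$ points with $o_r=c$.

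A decoy with polynomial $P'$ likes the resulting block only if $P'(o)=P(o)$. Since $P'-P$ has degree $D$, this has probability at most $D/J^{N-1}=1/N$. Observation 2 therefore applies with $\beta=b$ and $\beta-\beta'=b\alpha(1-1/N)$. The expected number of winners is
$$nqb=N\big(1-(1-q/N)^n\big)\ge N(1-e^{-nq/N}),$$
which gives the first bound.

**The disguise.** Let target $i$ have signature $(r,c,P)$. Let $O_i$ be the set of points $o$ such that $o_r=c$, and $o_{r'}=c'$ for some other target with role $r'\ne r$ and label $c'$. Then $|O_i|\le nJ^{N-2}=D$. Pad $O_i$ to exactly $D$ points by a fixed rule that ignores $P$. Let $\hat h_i$ have the signature
$$\Big(r,\ c,\ P(\xi)+\prod_{o\in O_i}(\xi-o)\Big).$$
For fixed $v_{-i}$, $r$ and $c$, this maps the polynomials of degree less than $D$ bijectively onto the monic polynomials of degree $D$. So the congestion is $1$.

It remains to show that the leak is at most $\alpha$. Fix disjoint bundles, and call target $i$ *exposed* if $g_i(S_i)>\hat h_i(S_i)$. We claim that an exposed target has a block $B_i$, liked by $g_i$ but not by $\hat h_i$, with
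$$\mu(S_i\cap B_i)>1-\frac1{2N}\qquad\text{and}\qquad g_i(S_i)-\hat h_i(S_i)\le\alpha. \tag{6.3}$$

In the monotone version, $S_i$ contains such a block. In the matroid version, the minimum defining $\hat h_i(S_i)$ must be attained by a term that is absent for $g_i$. So $\hat h_i(S_i)=1-\alpha+\mu(S_i\setminus B_i)$ for a block $B_i$ liked by $g_i$ but not by $\hat h_i$. This quantity is less than $g_i(S_i)\le\min\{\mu(S_i),1\}$, which gives both parts of (6.3).

Suppose two targets $i$ and $i'$ are exposed. Their bundles are disjoint, so (6.3) gives $\mu(B_i\cup B_{i'})>2-1/N$. Thus $B_i$ and $B_{i'}$ are different blocks of one plan $(o,y)$. Each target likes her block, so their roles differ and $o$ carries both of their labels. Hence $o\in O_i$. But then the polynomials of $g_i$ and $\hat h_i$ agree at $o$, and $\hat h_i$ likes $B_i$. This is a contradiction.

At most one target is exposed, so $\ell\le\alpha$. Lemma 5 gives the second bound. ∎

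**Theorem 5.** *As $n\to\infty$, there are instances with $n$ i.i.d. buyers in which:*

1. *every type is a multiple of a matroid rank function, and $\mathrm{OPT}^{\rm B}/\mathrm{OPT}^{\rm D}=\Omega(\sqrt{\log n})$;*
2. *every type is monotone, and $\mathrm{OPT}^{\rm B}/\mathrm{OPT}^{\rm D}\ge(1-o(1))\ln n$.*

*Proof.* For the first claim, use the matroid version with
$$\theta=\tfrac12,\qquad L=\lfloor\log_4n\rfloor,\qquad N=2\lceil\sqrt L\rceil,\qquad q=N/n .$$
For large $n$ we have $\kappa\le2N/\sqrt n\le1$ and $\alpha L\le N$. Lemma 6 gives $\mathrm{OPT}^{\rm D}\le5N$ and $\mathrm{OPT}^{\rm B}\ge(1-1/e)L/4$. The ratio is $\Omega(\sqrt L)$.

For the second claim, write $\lambda=\ln n$ and use the monotone version with
$$\theta=e^{-1/\lambda},\qquad N=2\lceil\lambda^2\rceil,\qquad q=N\lambda/n,\qquad L=\big\lfloor\lambda\ln\tfrac1{q\lambda}\big\rfloor .$$
Then $\theta^L\ge q\lambda$, so $\kappa=o(1)$. Also $L=(1-o(1))\lambda^2$ and $1/(1-\theta)=(1+o(1))\lambda$. Lemma 6 gives $\mathrm{OPT}^{\rm D}\le(1+o(1))N\lambda$ and $\mathrm{OPT}^{\rm B}\ge(1-o(1))N\lambda^2$. ∎

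## 7 Correlation rules out simple mechanisms

The mechanism of Theorem 1 sells lotteries over several items, and it reads the whole prior. We show that both features are needed, already for i.i.d. unit-demand buyers.

For two items, call a BIC mechanism *itemwise* if its interim utilities satisfy $u_i(t,t)\le u_i(t,0)+u_i(0,t)$ for all $t$. The property is preserved by mixtures. It holds in each of the following cases.

- *Mechanisms without payments.* The types $(t,0)$ and $(0,t)$ can imitate $(t,t)$ for free.
- *Deterministic DSIC mechanisms.* One of these two types values the bundle of $(t,t)$ as much as $(t,t)$ does.
- *The price and lottery mechanisms of [14].* Each option on their menus concerns a single item.

The first two cases cover the mechanisms of [5] and all universally truthful mechanisms.

**Theorem 6.** *There are instances with two items and $n$ i.i.d. unit-demand buyers in which $\mathrm{OPT}^{\rm D}=\Omega(\log n)$, while every itemwise BIC mechanism has utility at most $12$.*

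*Proof.* In the prior of Section 6.1, let $g=(1,1)$ and let $h$ be uniform on $\{(1,0),(0,1)\}$. Set $q=1/n$, $\theta=1/2$ and $L=\lfloor\log_2(n-1)\rfloor$.

Selling targets the lottery $(\frac12,\frac12)$ at price $L/2$ is an ex-ante solution of value $L/2$. The proof of Theorem 1 applies to every ex-ante solution, so $\mathrm{OPT}^{\rm D}=\Omega(L)$.

By Lemma 4, applied to interim menus, the decoys have total utility at most $4$ in any BIC mechanism. Each of the types $(L,0)$ and $(0,L)$ has probability $(1-q)2^{-L-1}\ge q/2$. So in an itemwise mechanism, the targets have total utility at most $8$. ∎

**Theorem 7.** *Let $n$ be large, and let $m$ be a multiple of $4$ with $200\ln n\le m\le\sqrt n$. Consider any procedure that sees at most $e^{m/64}$ samples from the common prior of $n$ i.i.d. unit-demand buyers, and outputs a mechanism that is DSIC on all unit-demand valuations. On some prior, its expected utility is $O(\mathrm{OPT}^{\rm D}/\log n)$.*

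*Proof.* Let $k=m/4$. By Hoeffding's inequality, a random $k$-set of items meets a fixed one in more than $k/2$ items with probability at most $e^{-m/32}$. A greedy choice therefore gives a family $\mathcal C$ of at least $e^{m/32}$ sets of size $k$, any two of which share at most $k/2$ items.

Let $L=\lfloor\log_2(n/m)\rfloor=\Omega(\log n)$. Give each $S\in\mathcal C$ an independent level $t(S)$, distributed as in Section 6.1 with $\theta=1/2$. The levels define a prior: a buyer draws $S\in\mathcal C$ uniformly, and has value $t(S)$ for each item of $S$ and $0$ for the rest.

Let $q$ be the fraction of sets at level $L$. Its mean is $2^{-L}\ge m/n$, so Chebyshev's inequality gives $nq\ge k$ with probability at least $1/2$. In that event, offer each type at level $L$ the lottery that gives each of its items with probability $1/(nq)$, at price $kL/(2nq)$. No other type values this lottery above its price. We obtain an ex-ante solution of value $kL/2$, so $\mathrm{OPT}^{\rm D}=\Omega(mL)$.

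Now average the procedure's utility over the levels. Call a buyer *fresh* if her set differs from all sampled sets and from all other buyers' sets. For a fresh buyer, condition on the procedure's coins, on all the drawn sets, and on the levels of the sets other than hers. This fixes the menu she faces, while her level keeps its original distribution. By Lemma 4, her expected utility is at most twice her probability of receiving an item. Fresh buyers thus contribute at most $2m$.

The remaining buyers contribute at most $nL(e^{m/64}+n)e^{-m/32}\le1$ in expectation. The average utility is therefore at most $3m$. Hence some choice of levels has both $nq\ge k$ and expected utility at most $6m$. ∎

### AI Disclosure

This paper, including its proofs, was written by an AI model (Claude).

## Appendix A. A stronger guarantee with many copies

Call two items *identical* if every type of every buyer values them equally. For unit-demand buyers, the cost of dominant strategies vanishes as the supply grows, uniformly in $n$ and $m$.

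**Theorem 8.** *Suppose buyers are unit-demand and every item belongs to a class of at least $k\ge2$ identical items. Let $\gamma=\sqrt{6\ln k/k}$. Then $\mathrm{OPT}^{\rm D}\ge(1-4\gamma)\,\mathrm{OPT}^{\rm B}$.*

*Proof.* Assume $\gamma<1/4$, since otherwise there is nothing to prove. Average the marginals of an optimal ex-ante solution within each class. This preserves (2.1) and all utilities, and it ensures $x_{ij}\le1/k$.

Set $s=1+\gamma+1/k$ and $\varphi_i=u_i/s$. By Lemma 2 and (2.3), each type is rejected with probability at most
$$\sum_{j:\,x_{ij}>0}\big(k^{-2}\big)^{1/(kx_{ij})}\le\sum_j\frac{x_{ij}}k\le\frac1k\le\gamma^2 .$$
As in Theorem 1, this gives $\overline W\ge(1-\gamma^2)\Phi$. Apply Lemma 1 with $a=1-\gamma$, and use $\ln(1/a)\le\gamma/(1-\gamma)$. The utility is at least
$$(1-\gamma)^2\,\Phi\ \ge\ \frac{(1-\gamma)^2}{1+2\gamma}\,\mathrm{OPT}^{\rm B}\ \ge\ (1-4\gamma)\,\mathrm{OPT}^{\rm B}.\qquad∎$$

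## Appendix B. Deferred proofs

### B.1 Proof of Lemma 3

If $\mathrm{SW}=0$, take $\pi=0$. Otherwise let $\eta=\mathrm{SW}/(2m)$. Sell the items in simultaneous first-price auctions, with ties going to the lowest index. Bids lie on a grid $\{0,\eta,2\eta,\dots,\bar b\}$, where $\bar b$ exceeds $v([m])$ for every type $v$. This finite Bayesian game has a mixed equilibrium.

Nobody bids $\bar b$ in this equilibrium. Otherwise, consider the lowest-indexed buyer who sometimes bids $\bar b$ on a given item. She wins that item whenever she does so, and she would strictly gain by bidding $0$ on it instead.

Let $e_i(v)$ be the equilibrium utility of type $v$ of buyer $i$. Let $\beta_j$ be the expected highest bid on item $j$, and set $\pi_j=2(\beta_j+\eta)$.

Fix $i$, $v$ and a bundle $S$. Let $b$ be the vector of the other buyers' highest bids, and let $b'$ be an independent copy. Buyer $i$ can bid $b'_j+\eta$ on each $j\in S$ and $0$ elsewhere. She then pays at most $\pi(S)/2$ in expectation, and wins at least the set $\{j\in S:b'_j\ge b_j\}$.

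This set has the same distribution as $\{j\in S:b_j\ge b'_j\}$, and the two sets cover $S$. By subadditivity, her expected value is at least $v(S)/2$. Hence $2e_i(v)\ge v(S)-\pi(S)$ for every $S$, that is, $\psi(v)\le2e_i(v)$.

Equilibrium revenue plus equilibrium utility is at most $\mathrm{SW}$. Therefore
$$\sum_j\pi_j+\sum_i\mathbb E[\psi(v_i)]\le2m\eta+2\Big(\sum_j\beta_j+\sum_i\mathbb E[e_i(v_i)]\Big)\le3\,\mathrm{SW}.\qquad∎$$

### B.2 The valuation (6.2) is a multiple of a matroid rank function

The function $(m/N)\,v$ is monotone and lies between $0$ and $|S|$. It is integer-valued, because $N$ is even and $N^3$ divides $m$. So it suffices to prove that $v$ is submodular.

Every term in (6.2) has the form $\sigma(S)=a+\mu(S\setminus B)$. The pair $(a,B)$ is $(0,\varnothing)$, or $(1,[m])$, or $(1-\alpha,B)$ for a block $B$ that is not liked. Suppose $v(S)=\sigma_1(S)$ and $v(S')=\sigma_2(S')$. Checking item by item gives
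$$v(S)+v(S')\ \ge\ a_1+a_2+\mu\big((S\cup S')\setminus(B_1\cup B_2)\big)+\mu\big((S\cap S')\setminus(B_1\cap B_2)\big).$$

If $B_1\subseteq B_2$, the right side equals $\sigma_2(S\cup S')+\sigma_1(S\cap S')$, which is at least $v(S\cup S')+v(S\cap S')$. The case $B_2\subseteq B_1$ is symmetric.

Otherwise $B_1$ and $B_2$ are different blocks, so $\mu(B_1\cap B_2)\le1/N$. The right side is then at least
$$2-2\alpha-\frac1N+\mu(S\cap S')\ \ge\ 1+\mu(S\cap S')\ \ge\ v(S\cup S')+v(S\cap S'),$$
where the first inequality uses $2\alpha+1/N=2/N\le1$. ∎
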